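\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem*{corol*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cG}{\mathscr G}
\newcommand{\cK}{\mathscr K}
\newcommand{\bT}{\mathbf T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ts}{\otimes}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
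\DeclareMathOperator{\prm}{par}

\begin{document}

\title[The only smooth surfaces of tame type]{Quartic scrolls are the only smooth complex surfaces of tame Cohen-Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of every smooth complex projective surface that carries an ACM bundle, for any ample and globally generated polarization. The surface is not assumed to be ACM. Four surfaces are of finite type, the two quartic scrolls are tame, and all the others are wild. Thus the theorem of Faenzi and Malaspina on quartic scrolls has an unconditional converse among smooth surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth connected complex projective surface with an ample divisor $H$. A vector bundle $G$ on $X$ is \emph{ACM} if $\HH^1_*(G)=\bigoplus_{t\in\Z}\HH^1(X,G(tH))$ vanishes. Following \cite{FM}, we say that $X$ is \emph{CM-wild} if it has families of pairwise non-isomorphic indecomposable ACM bundles of arbitrarily large dimension. It is \emph{CM-tame} if such families of positive dimension exist, while in each rank the indecomposable ACM bundles are covered by countably many families of dimension at most one. It is \emph{CM-finite} if there are finitely many indecomposable ACM bundles up to twist.

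The main theorem of Faenzi and Malaspina \cite{FM} says that the two smooth quartic scrolls in $\PP^5$ are CM-tame. Faenzi and Pons-Llopis \cite{FP} then classified the representation type of reduced projective schemes with Cohen-Macaulay coordinate ring, and found no further smooth tame surface. Their proof takes syzygies over the coordinate ring, so it depends on this ring being Cohen-Macaulay. They ask what happens otherwise, and point out that the problem is open already for smooth surfaces.

Wildness is known for several classes of non-ACM surfaces, see \cite{Ca,BHP}. It also holds in maximal Albanese dimension when $H-K_X$ is ample \cite{BMM}, and for all large multiples of a given polarization \cite{CN}. In the opposite direction, Anghel \cite{An} found smooth surfaces with a very ample $H$ and no non-zero ACM bundle. We prove that this is the only new phenomenon.

\begin{main}\label{A}
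Let $X$ be a smooth connected complex projective surface and let $H$ be ample and globally generated. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item There is no non-zero ACM bundle on $X$.
\item The system $|H|$ embeds $X$ as a plane, a quadric, a cubic scroll or the Veronese surface in $\PP^5$, and $X$ is CM-finite.
\item The system $|H|$ embeds $X$ as a quartic scroll in $\PP^5$, and $X$ is CM-tame.
\item The surface $X$ is CM-wild.
\end{enumerate}
In particular, a smooth surface in projective space is CM-tame if and only if it is a quartic scroll.
\end{main}

So, outside six surfaces, a single ACM bundle forces wildness. That bundle need not be Ulrich, semistable or simple. Global generation enters only in the last step of the proof, and without it we obtain the following.

\begin{main}\label{B}
Let $H$ be ample and assume that none of (i)--(iv) holds. Then $q(X)=0$, $\dim \HH^1_*(\cO_X)=1$, and $K_X\sim bH-2D$ for some integer $b$ and some effective divisor $D\ne0$. In particular, an irregular surface with a non-zero ACM bundle is CM-wild, whatever the polarization.
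\end{main}

The delicate case is $\dim\HH^1_*(\cO_X)=1$. Iterated extensions of the line bundles $\cO_X(tH)$ then behave like Atiyah's unipotent bundles on an elliptic curve, so they give no wildness by themselves. For instance, when $q(X)=1$ and $H-K_X$ is ample, the families constructed in \cite[Theorem 1.1]{BHP} have dimension one in every rank. An ACM bundle always exists in this case (Lemma \ref{E}), so Theorem \ref{B} and Kodaira vanishing give:

\begin{corol*}
If $q(X)=1$ and both $H$ and $H-K_X$ are ample, then $X$ is CM-wild. This applies to bielliptic surfaces with any polarization.
\end{corol*}

We do not know whether the exception allowed by Theorem \ref{B} occurs. Nor do we settle the problem in dimension at least three, since the proof uses that Serre duality pairs $\HH^1$ with $\HH^1$. Characteristic zero is used throughout.

The paper is organized as follows. In \S\ref{s1} we set up a count of parameters and treat the case $\HH^1_*(\cO_X)=0$. In \S\ref{s2} we show that, in the absence of wildness, a non-zero class in $\HH^1_*(\cO_X)$ detects every extension of ACM bundles through the trace. In \S\ref{s3} we deduce that certain tensor products of ACM bundles are again ACM. This property is so restrictive that it leads to both theorems.

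\section{Counting parameters}\label{s1}

Throughout, $H$ is ample and $G(t)$ means $G(tH)$. We write $\cO=\cO_X$ and $\omega=\omega_X$. By Serre duality, $G^*\ts\omega$ is ACM whenever $G$ is.

\subsection{Fields of definition}

Fix an algebraically closed field $\Omega\supset\C$ of infinite transcendence degree. Let $Z$ be a coherent sheaf on $X_\Omega$, or a finite-dimensional $\Omega$-vector space with a list of subspaces. We write $m(Z)$ for the least transcendence degree over $\C$ of an algebraically closed field $K\subset\Omega$ over which $Z$ is defined, up to isomorphism. We write $\prm(Z)$ for the maximum of $m$ over the indecomposable summands of $Z$. Clearly $m(Z\oplus Z')\le m(Z)+m(Z')$.

The endomorphism algebra of an indecomposable object over such a field $K$ is local with residue field $K$, so the object stays indecomposable over $\Omega$. By the Krull-Schmidt theorem we get
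\begin{equation}\label{functor}
\prm(\Phi(Z))\le\prm(Z)
\end{equation}
for any additive functor $\Phi$ that is defined over every such $K$ and commutes with field extension.

We call $(X,H)$ \emph{bounded} if $\prm$ is bounded on the ACM bundles on $X_\Omega$.

\begin{lem}\label{wild}
If $(X,H)$ is not bounded, then $X$ is CM-wild.
\end{lem}

\begin{proof}
Let $G$ be an indecomposable ACM bundle on $X_\Omega$ with $m=m(G)\ge2$. There are an integral affine complex variety $S$ of dimension $m$, a bundle $\cG$ on $X\times S$ and a point $s_0\in S(\Omega)$ above the generic point such that $\cG_{s_0}\simeq G$. After shrinking $S$, all fibres $\cG_s$ are ACM and indecomposable. The set $\Gamma\subset S\times S$ of pairs with isomorphic fibres is constructible.

The fibre of $\Gamma$ over $s_0$ is finite. Otherwise some non-constant function in $\C[S]$ would take on this fibre all but finitely many values of $\Omega$, hence a value in $\C$. Then $G$ would be defined over a field of transcendence degree less than $m$.

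Shrinking $S$ again, we get $\dim\Gamma\le m$. Let $S'$ be a general hyperplane section of $S$. Two distinct points impose independent conditions on hyperplanes, so the off-diagonal part of $\Gamma\cap(S'\times S')$ has dimension at most $m-2$. Removing from $S'$ the closure of its projection leaves an $(m-1)$-dimensional family of pairwise non-isomorphic bundles.
\end{proof}

\begin{lem}\label{transfer}
Assume that $(X,H)$ is bounded.
\begin{enumerate}[(i)]
\item If $E\ne0$ is a bundle on $X$, then $\prm$ is bounded on the bundles $G$ on $X_\Omega$ such that $E\ts G$ is ACM.
\item If $\pi:Y\to X$ is a connected finite \'etale cover, then $(Y,\pi^*H)$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $G$ is a summand of $E^*\ts(E\ts G)$. In (ii), if $G$ is ACM on $Y_\Omega$, then $\pi_*G$ is ACM and $G$ is a summand of $\pi^*\pi_*G$. Now apply \eqref{functor}.
\end{proof}

\subsection{Surfaces whose structure sheaf is ACM}

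For projectively normal surfaces the next result is covered by \cite{FP}. We give a short argument, in the same spirit, that works for any ample $H$.

\begin{prop}\label{acm}
Assume $\HH^1_*(\cO)=0$. Then either $X$ is CM-wild, or $|H|$ embeds $X$ as a plane, as the Veronese surface in $\PP^5$, or as a rational normal scroll (possibly a quadric).
\end{prop}

\begin{proof}
Suppose first that $\HH^0(\omega(1))=0$. Then $0=\chi(\omega(1))=\chi(\cO)+\frac12(K_X+H)\cdot H$ and $\chi(\cO)\ge1$, so $K_X+H$ is not nef. The cone theorem gives an extremal rational curve $C$ with $-K_X\cdot C>H\cdot C$. Hence either $X=\PP^2$ and $H$ has degree at most $2$, or $X$ is a $\PP^1$-bundle and $H$ has degree $1$ on the fibres. The base of the bundle is rational because $q(X)=0$. This gives the listed surfaces.

Suppose now that $\HH^0(\omega(1))\ne0$. Let $T$ be a sheaf of finite length on $X_\Omega$. Choose minimal generators of the module $\bigoplus_{t\ge0}\HH^0(T(t))$ over the section ring. They give an exact sequence
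\[
0\to\cK\to F\to T\to0,
\]
where $F$ is a sum of line bundles $\cO(-i)$ with $i\ge0$. We have $\HH^0(\cK(t))=0$ for $t\le0$ and $\HH^1(\cK(t))=0$ for $t\ge0$. So the graded dual of $\HH^1_*(\cK)$ is the finitely generated module $\bigoplus_{j\ge1}\Ext^1(\cK,\omega(j))$. Its generators define an extension
\[
0\to F'\to G\to\cK\to0,
\]
where $F'$ is a sum of line bundles $\omega(j)$ with $j\ge1$ and $\HH^1_*(\cK)\to\HH^2_*(F')$ is injective. Since $\HH^1_*(\omega)=0$, the torsion-free sheaf $G$ has $\HH^1_*(G)=0$. It is therefore locally free and ACM.

A non-zero section of $\omega(1)$ embeds $\Hom(\omega(j),\cK)$ in $\HH^0(\cK(1-j))$, which is zero for $j\ge1$. Thus $F'$ is the sum of the images of all maps $\omega(j)\to G$ with $j\ge1$. As $T=\cK^{**}/\cK$, we recover $T$ from $G$ by an additive functor, and $\prm(G)\ge\prm(T)$.

Finally take local coordinates $x,y$ at a point of $X$ and let $T$ be the quotient of $\cO$ by the ideal $(x^{r+1},\,y-c_1x-\dots-c_rx^r)$, with $c_i\in\Omega$ algebraically independent. Then $\prm(T)=r$, and Lemma \ref{wild} applies.
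\end{proof}

\section{A trace pairing on extensions of ACM bundles}\label{s2}

This section is devoted to the following result. Its conclusion is what Serre duality gives on an elliptic curve.

\begin{prop}\label{trace}
Assume that $(X,H)$ is bounded. Let $L$ be a line bundle with $L=\cO$ or $L\cdot H>0$, such that tensoring with $L^{\pm1}$ preserves ACM bundles, and let $0\ne\eta\in\HH^1(L)$. Then, for all ACM bundles $A,B$ and all $0\ne\xi\in\Ext^1(B,A)$, there is $\psi\in\Hom(A,B\ts L)$ with $\tr(\psi\circ\xi)=\eta$.
\end{prop}

\subsection{The affine bundle of a cohomology class}\label{affine}

Any line bundle $L$ and any class $\eta\in\HH^1(L)$, possibly zero, define an extension $0\to\cO\to\cA_1\to L^{-1}\to0$. Put $\cA_j=\Sym^j\cA_1$ and $\cA=\varinjlim\cA_j$, and let $p:P\to X$ be the relative spectrum of $\cA$. Locally $\cA=\cO[z]$, and $d/dz$ defines a derivation $\partial:\cA\to\cA\ts L^{-1}$. We have exact sequences
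\begin{equation}\label{derham}
0\to\cA_j\to\cA\xrightarrow{\partial^{j+1}}\cA\ts L^{-j-1}\to0.
\end{equation}
For $j=0$ and a bundle $T$, the resulting map $\HH^0(T\ts\cA)\to\HH^1(T\ts L)$ restricts on $\HH^0(T)$ to multiplication by $\eta$.

Every bundle $p^*G$ has a connection $\partial$ along the fibres of $p$. Conversely, let $Q$ be a bundle on $P$ with a connection $\nabla:Q\to Q\ts L^{-1}$ along the fibres. Assume that $\nabla$ is locally nilpotent, that is, each local section of $p_*Q$ is killed by a power of $\nabla$. Then Taylor's formula gives $(Q,\nabla)\simeq(p^*G,\partial)$, where $G=\ker\nabla$ is a bundle on $X$.

We shall often integrate by parts. Consider a bilinear product obeying the Leibniz rule. If $v$ is killed by a power of $\partial$ and $w$ has successive primitives $w_1,w_2,\dots$, then
\begin{equation}\label{parts}
vw=\partial\Big(\sum_{i\ge0}(-1)^i(\partial^iv)\,w_{i+1}\Big).
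\end{equation}

\subsection{The radical}

From now on we work under the hypotheses of Proposition \ref{trace}. Since $\eta\ne0$, the constant $1$ is not in $\partial\HH^0(\cA\ts L)$. Moreover $\HH^0(\cA)=\C$. For $L\cdot H>0$ this holds because $\HH^0(L^{-j})=0$ for $j>0$. For $L=\cO$, some derivative of positive order of a non-constant section would be a non-zero constant.

For bundles $Q,Q'$ on $P$ that are summands of pull-backs from $X$, set
\[
\fh(Q,Q')=\bigoplus_n\Hom_P(Q,Q'\ts L^n).
\]
Here $n$ runs over $\Z$ if $L\ne\cO$, and over the trivial group if $L=\cO$. The degrees $n$ that occur are bounded below. For $f\in\fh(Q,Q)$, let $\tau(f)\in\HH^0(\cA)=\C$ be the trace of its component of degree $0$. We define the homogeneous two-sided ideal
\[
\fr(Q,Q')=\{f\in\fh(Q,Q')\mid\tau(gf)=0\text{ for all }g\in\fh(Q',Q)\}.
\]
The use of traces to describe a radical is classical for tensor categories, cf. \cite{AK}. We need the following properties.

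\begin{enumerate}[(a)]
\item \emph{The spaces $\fh/\fr$ have finite dimension.} Indeed, if maps $f_i$ of the same degree are independent modulo $\fr$, there are $g_j$ with $\tr(g_jf_i)=\delta_{ij}$. So the $f_i$ are independent over $\C(P)$. Only finitely many degrees occur, since $\tau$ pairs opposite degrees.

\item \emph{Each graded piece of $\fr(Q,Q)^l$ vanishes for large $l$.} In degree $0$, all powers of an element of $\fr$ are traceless. So $\fr(Q,Q)_0$ is an algebra of nilpotent matrices over $\C(P)$, and is therefore nilpotent. In general, let $-c$ bound the degrees from below. In a non-zero product of total degree $n$, all partial products have degree in $[-c,n+c]$. We can then apply the previous case to $\bigoplus_{-c\le m\le n+c}Q\ts L^m$.

\item \emph{If $Q,Q'$ are indecomposable, then $\fh(Q,Q)=\C\oplus\fr(Q,Q)$, and $\fh(Q,Q')=\fr(Q,Q')$ unless $Q\simeq Q'\ts L^n$ for some $n$.} By (a) and (b), $\End(Q)$ is local with maximal ideal $\fr(Q,Q)_0$. Hence a homogeneous map outside $\fr$ is an isomorphism. Also $Q\not\simeq Q\ts L^n$ for $n\ne0$, as one sees on determinants.

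\item \emph{On $\fh(p^*A,p^*A')$ the derivation $\partial$ is locally nilpotent and preserves $\fr$.} This holds because $\tau\circ\partial=0$, which follows from $1\notin\partial\HH^0(\cA\ts L)$.
\end{enumerate}

\begin{lem}\label{descent}
Let $A$ be ACM and let $Q$ be an indecomposable summand of $p^*A$. Then $Q\simeq p^*G$ for some ACM bundle $G$.
\end{lem}

\begin{proof}
Let $e:p^*A\to Q$ be the projection and let $\nabla=e\circ\partial|_Q$. This connection acts on $N=\fh(p^*A,Q)$, which is a right module over $\fh(p^*A,p^*A)$. If $L\ne\cO$, the action is locally nilpotent because it lowers the degree.

If $L=\cO$, the module $N/N\fr$ is simple by (c). The generalized eigenspaces of $\nabla$ on it are submodules, by the Leibniz rule and (d). After subtracting a constant from $\nabla$, we may thus assume that it is nilpotent on $N/N\fr$. It is then locally nilpotent on each $N\fr^l/N\fr^{l+1}$, and hence on $N$ by (b).

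In both cases $e$ is killed by a power of $\nabla$. Every local section of $p_*Q$ has the form $e(s)$, so $\nabla$ is locally nilpotent and $Q=p^*G$.

All the bundles $A\ts L^n$ are ACM. Hence $\HH^1_*(A\ts\cA)=0$, and its summand $\HH^1_*(G\ts\cA)$ vanishes too. For the same reason every section $s$ of $A\ts\cA\ts L^{-1}(t)$ has successive primitives. By \eqref{parts}, $e(s)$ has a primitive. Now \eqref{derham} with $j=0$ gives $\HH^1_*(G)=0$.
\end{proof}

\subsection{Invariant subspaces}

The classification of invariant subspaces of a nilpotent operator is known to be wild, cf. \cite{RS}. We use this fact in the following explicit form. To a pair $W\subset N$ of $\Omega[x]$-modules we attach the space $W/xW$ together with five subspaces, namely the images of
\[
W\cap(x^lN+\ker x^l),\qquad 1\le l\le5.
\]
Call this additive functor $\Psi$.

\begin{lem}\label{birkhoff}
For every $r$ there is a pair $W\subset N$ of finite-dimensional graded $\Omega[x]$-modules, with $\deg x=1$, such that $\prm\Psi(W\subset N)\ge r$.
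\end{lem}

\begin{proof}
In $U=\Omega^r\oplus\Omega^r$, let $U_1,\dots,U_5$ be the two summands, the diagonal, and the graphs of two matrices with algebraically independent entries. This system is indecomposable. It determines the characteristic polynomials of the two matrices, so it has $m\ge r$.

Put $N=\bigoplus_{l=1}^5(U/U_l)\ts\Omega[x]/(x^{2l})$, graded so that $x^{l-1}$ has degree $0$ in the $l$-th summand. Let $W$ be generated by the elements $(v\ts x^{l-1})_l$ with $v\in U$. Then $W/xW=U$. The submodule $x^lN+\ker x^l$ contains the multiples of $x^{k-1}$ in the $k$-th summand for all $k\ne l$. In the $l$-th summand it consists of the multiples of $x^l$. Hence $\Psi(W\subset N)=(U;U_1,\dots,U_5)$.
\end{proof}

\begin{lem}\label{onto}
For all ACM bundles $A,A'$, the map $\partial$ is surjective on $\fr(p^*A,p^*A')$.
\end{lem}

\begin{proof}
By Lemma \ref{descent}, there are ACM bundles $G_1,\dots,G_s$ such that the $Q_i=p^*G_i$ represent, without repetition, the indecomposable summands of $p^*(A\oplus A')$ up to powers of $L$. Put $Q=\bigoplus Q_i$, $\Lambda=\fh(Q,Q)$ and $\fr=\fr(Q,Q)$. By (c) we have $\Lambda=\bigoplus\C e_i\oplus\fr$, where the projectors $e_i$ satisfy $\partial e_i=0$. We claim that
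\begin{equation}\label{claim}
\fr=\fr^2+\partial\fr.
\end{equation}

Suppose not. Choose $u\in e_j\fr e_i$, homogeneous of degree $n$, outside $\fr^2+\partial\fr$. Choose a complement $J\supset\fr^2+\partial\fr$ of $\C u$ in $\fr$, compatible with the grading and with the projectors. Then $J$ is a two-sided ideal containing $\partial\Lambda$. The algebra $\Lambda/J$ has basis $e_1,\dots,e_s,u$, with $u^2=0$.

Take $W\subset N$ as in Lemma \ref{birkhoff} and write $N=V\oplus W$ as graded vector spaces. The operator $x$ has components $x_V$, $x_W$ and $\epsilon:V\to W$. On $P_\Omega$ consider the bundle with connection
\[
\bigoplus_m(V_m\ts Q_i\ts L^m)\oplus\bigoplus_m(W_m\ts Q_j\ts L^{m+n}),\qquad
\nabla=\partial+x_V+x_W+\epsilon\ts u.
\]
The connection is triangular with respect to $m$, so it is locally nilpotent. The bundle therefore descends to a bundle $G$ on $X_\Omega$. This is an iterated extension of bundles of the form $G_i\ts L^m$ and $G_j\ts L^{m+n}$, so it is ACM.

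We now recover $W\subset N$ from $G$. Let $\bar N$ be the quotient of the right $\Lambda$-module $\fh(Q,p^*G)$ by its product with $J$. Since $\partial\Lambda\subset J$, the operator $\partial$ is $\Lambda$-linear on $\bar N$. Letting $x$ act as $\partial$, we get a pair of $\Omega[x]$-modules $\bar Nu\subset\bar Ne_i$, which is an additive functor of $G$. For our bundle,
\[
\bar N=(V\ts e_i\Lambda/e_iJ)\oplus(W\ts e_j\Lambda/e_jJ),
\]
with $\partial(v\ts f)=x_Vv\ts f+\epsilon v\ts uf$ and $\partial(w\ts f)=x_Ww\ts f$. If $i\ne j$, the pair is $Wu\subset Ve_i\oplus Wu$, which is $W\subset N$. If $i=j$, it is the direct sum of this pair with $Vu\subset Vu$ and $0\subset We_i$. Composing with $\Psi$ and using \eqref{functor}, we find $\prm(G)\ge r$. As $r$ is arbitrary, this contradicts boundedness and proves \eqref{claim}.

Thus $\partial$ is surjective on $\fr/\fr^2$. By \eqref{parts} it is surjective on every $\fr^l/\fr^{l+1}$, and then on $\fr$ by (b). Finally, every element of $\fr(p^*A,p^*A')$ is a sum of compositions $fwg$ with $w\in\fr$. Each of these has a primitive by \eqref{parts}, applied to $v=f\ts g$.
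\end{proof}

\subsection{Proof of Proposition \ref{trace}}

Projecting to a summand of $A$, we may assume that $A$ is indecomposable. Let
\[
0\to A\xrightarrow{\iota}A'\to B\to0
\]
represent $\xi$. The bundle $A'$ is ACM. Since $\iota$ does not split, $g\iota$ is nilpotent, hence traceless, for every $g\in\Hom_X(A',A)$.

Let $S$ and $S'$ be the spaces $\fh/\fr$ for the pairs $(p^*A,p^*A')$ and $(p^*A',p^*A)$. They have finite dimension, $\tau$ pairs them perfectly, and $\partial$ is skew for this pairing. By Lemma \ref{onto}, an element of $S'$ of degree $0$ killed by $\partial$ lifts to a map killed by $\partial$, that is, to an element of $\Hom_X(A',A)$. Hence the class of $\iota$ is orthogonal to $\ker(\partial|_{S'})$, so it lies in $\partial S$. By Lemma \ref{onto} again, $\iota$ itself has a primitive.

By \S\ref{affine}, this means that $\iota\,\eta=0$ in $\Ext^1(A,A'\ts L)$. The exact sequence
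\[
\Hom(A,B\ts L)\to\Ext^1(A,A\ts L)\to\Ext^1(A,A'\ts L)
\]
gives $\psi$ with $\xi\circ\psi=\eta\id_A$. Taking traces and rescaling $\psi$ finishes the proof. \qed

\section{Surfaces whose structure sheaf is not ACM}\label{s3}

Here we prove the two main theorems. Most of the work concerns one special bundle of rank two.

\subsection{An ACM bundle of rank two}

Assume that $\HH^1_*(\cO)$ is spanned by one non-zero class $\eta\in\HH^1(\cO(a))$. Put $\lambda=\omega(-a)$. By Serre duality, $\HH^1_*(\lambda)$ is spanned by a class $\eta'\in\HH^1(\lambda)$ with $\eta\eta'\ne0$. This class defines a non-split extension
\begin{equation}\label{defE}
0\to\lambda\to E\to\cO\to0.
\end{equation}

\begin{lem}\label{E}
The bundle $E$ is ACM.
\end{lem}

\begin{proof}
The boundary maps $\HH^0(\cO)\to\HH^1(\lambda)$ and $\HH^1(\cO(a))\to\HH^2(\omega)$ are bijective.
\end{proof}

A related module of rank two over quasi-Gorenstein local rings appears in \cite[Theorem 3.2]{ST}.

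\subsection{Tensor products}

Until the end of \S\ref{stable} we assume:
\begin{equation}\tag{$*$}
(X,H)\text{ is bounded},\quad\HH^1_*(\cO)\ne0,\quad X\text{ has a non-zero ACM bundle}.
\end{equation}

\begin{lem}\label{tensor}
We have $\dim\HH^1_*(\cO)=1$. Moreover $B^*\ts A\ts E$ is ACM for all ACM bundles $A,B$.
\end{lem}

\begin{proof}
Let $\eta\in\HH^1(\cO(a))$ and $\eta_1\in\HH^1(\cO(b))$ be non-zero. We have $a,b\ge0$ by Kodaira vanishing. If $A\ne0$ is ACM, the class $\eta_1\id_A$ has non-zero trace. Proposition \ref{trace} then gives $\eta=s\eta_1$ with $s\in\HH^0(\cO(a-b))$. So $a\ge b$. By symmetry $a=b$, and the two classes are proportional.

Now let $T=B^*\ts A$. By Proposition \ref{trace}, each non-zero $\xi\in\HH^1(T)$ is sent to $\eta$ by some map $T\to\cO(a)$. Since $\eta\eta'\ne0$, the map $\eta':\HH^1(T)\to\HH^2(T\ts\lambda)$ is injective. The same holds for $T^*(a)=A^*\ts B(a)$, so by Serre duality $\eta':\HH^0(T)\to\HH^1(T\ts\lambda)$ is surjective. By \eqref{defE} we get $\HH^1(T\ts E)=0$. It remains to replace $A$ by its twists.
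\end{proof}

Let $\bT$ be the class of bundles $G$ such that $G\ts A$ is ACM for every ACM bundle $A$. It contains the bundles $\cO(t)$ and is closed under sums, summands and tensor products. It is also closed under duals, because $G^*\ts A=(G\ts A^*\ts\omega)^*\ts\omega$.

By Lemma \ref{tensor}, $\bT$ contains $B^*\ts E$, and hence $E^*\ts B$, for every ACM bundle $B$. Since $G$ is a summand of $E^*\ts E\ts G$, we obtain:
\begin{equation}\label{test}
G\in\bT\quad\text{if and only if}\quad E\ts G\text{ is ACM}.
\end{equation}
Since $\cO$ is a summand of $G^*\ts G$ and is not ACM, we also obtain:
\begin{equation}\label{never}
\text{no non-zero bundle in $\bT$ is ACM.}
\end{equation}

\begin{prop}\label{regular}
We have $q(X)=0$, and so $a\ge1$.
\end{prop}

\begin{proof}
Otherwise $a=0$ and $q(X)=1$. Let $\alpha\in\Pic^0(X)$ be general. By semicontinuity, $E\ts\alpha$ is ACM, $\HH^1(\alpha(t))=0$ for $t\ne0$, and $\hh^2(\alpha)\le\hh^2(\cO)$. As $\hh^0(\alpha)=0$ and $\chi(\alpha)=\chi(\cO)=\hh^2(\cO)$, we also have $\hh^1(\alpha)=0$. So $\alpha$ is ACM, and it lies in $\bT$ by \eqref{test}. This contradicts \eqref{never}.
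\end{proof}

\subsection{Bundles of rank one and two}

The next two lemmas use that an ACM bundle has non-negative Euler characteristic. The interplay of this fact with the Hodge index theorem and Bogomolov's inequality also appears in \cite{An}.

\begin{lem}\label{line}
Every line bundle $L\in\bT$ has the form $\cO(t)$.
\end{lem}

\begin{proof}
We have $\chi(E\ts L^j(t))\ge0$ for all $j,t\in\Z$. The quadratic part of this polynomial is $(jL+tH)^2$. By the Hodge index theorem, $L$ is numerically proportional to $H$. By \eqref{never}, after twisting $L$ there is a class $0\ne\xi\in\HH^1(L)$. Kodaira vanishing gives $L\cdot H\ge0$.

If $L\cdot H=0$, then $L$ is torsion because $q(X)=0$. Let $\pi:Y\to X$ be the associated cyclic \'etale cover. We have $\HH^1(\cO_Y)\supset\HH^1(L)\ne0$. The bundle $\pi^*E$ is ACM, as all $E\ts L^j$ are, and $(Y,\pi^*H)$ is bounded by Lemma \ref{transfer}. This contradicts Proposition \ref{regular} for $Y$.

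So $L\cdot H>0$. Proposition \ref{trace} for $(\cO(a),\eta)$, applied to $\xi\id_E$, gives a non-zero map $L\to\cO(a)$. The same proposition for $(L,\xi)$, applied to $\eta\id_E$, gives a non-zero map $\cO(a)\to L$. Hence $L\simeq\cO(a)$.
\end{proof}

For a bundle $G$ of rank two, put $S_j(G)=\Sym^{2j}G\ts(\det G)^{-j}$. This is a summand of $(G^*\ts G)^{\ts j}$.

\begin{lem}\label{two}
Let $G$ have rank two, with $G^*\ts G\in\bT$. Then $c_1(G)^2\ge4c_2(G)$. Suppose moreover that
\[
0\to M\to G\to M'\ts I_Z\to0,
\]
where $Z$ is a finite scheme and $M,M'$ are line bundles with $M\cdot H\ge M'\cdot H$. Then $Z=\emptyset$ and $M\simeq M'(c)$ for some integer $c\ge0$.
\end{lem}

\begin{proof}
The inequality follows by letting $j$ grow in
\[
0\le\chi(E\ts(G^*\ts G)^{\ts j})=4^j\chi(E)+2j\,4^{j-1}\big(c_1(G)^2-4c_2(G)\big).
\]

Put $\mu=M\ts M'^{-1}$. As $Z$ is a local complete intersection, $S_j(G)$ is filtered by the sheaves $\mu^{i-j}\ts I_Z^{2j-i}$ with $0\le i\le2j$, and the term $i=0$ is a quotient. Fix $b$ such that $\HH^2(E\ts F)=0$ for all line bundles $F$ with $F\cdot H\ge b$. Choose $t_j$ such that $b\le(t_jH-j\mu)\cdot H<b+H^2$. After tensoring with $E(t_j)$, all terms of the filtration have vanishing $\HH^2$. Since $E\ts S_j(G)$ is ACM, the quotient has vanishing $\HH^1$, and so
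\[
0\le\chi\big(E\ts\mu^{-j}\ts I_Z^{2j}(t_j)\big)=j^2\mu_0^2-2\operatorname{length}(\cO/I_Z^{2j})+O(j).
\]
Here $\mu_0$ is the component of $c_1(\mu)$ orthogonal to $H$, so $\mu_0^2\le0$. If $Z\ne\emptyset$, the length is at least $j(2j+1)$. Therefore $Z=\emptyset$ and $\mu_0=0$. As $q(X)=0$, some power $\mu^k$ with $k\ge1$ has the form $\cO(t)$.

Apply \S\ref{affine} to the extension $0\to\cO\to G\ts M^{-1}\to\mu^{-1}\to0$. We have $\mu^j\ts\cA_{2j}=S_j(G)$. Hence $E\ts\mu^{-1}\ts\cA_{2j}$ is ACM whenever $k$ divides $j+1$. Passing to the limit gives $\HH^1_*(E\ts\mu^{-1}\ts\cA)=0$.

The bundle $E\ts\mu\ts\cA_2$ is ACM as well. By \eqref{derham}, every section of $E\ts\mu^{-2}\ts\cA(t)$ is then in the image of $\partial^3$, so in the image of $\partial$. Now \eqref{derham} with $j=0$ gives $\HH^1_*(E\ts\mu^{-1})=0$. We conclude by \eqref{test} and Lemma \ref{line}.
\end{proof}

\subsection{The bundle $E$ is not stable}\label{stable}

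\begin{lem}\label{unstable}
The bundle $E$ is not slope-stable with respect to $H$.
\end{lem}

\begin{proof}
Suppose that it is, and write $S_j=S_j(E)$. Since $E^*\ts E\in\bT$, Lemma \ref{two} and Bogomolov's inequality give $c_1(E)^2=4c_2(E)$. A stable bundle attaining this equality is projectively unitary flat, by \cite{Do} and \cite[Ch.~IV]{Ko}. So $S_1$ comes from a representation $\pi_1(X)\to\mathrm{PU}(2)=\mathrm{SO}(3)$. Let $\Gamma$ be the closure of its image. Recall that holomorphic maps between unitary flat bundles are flat.

Each irreducible representation of $\Gamma$ occurs in a tensor power of the standard one, so it defines a bundle in $\bT$. By Lemma \ref{line}, $\Gamma$ has no non-trivial character. Also $\Gamma\ne1$, because $\HH^0(S_1)=0$. From the list of closed subgroups of $\mathrm{SO}(3)$, the group $\Gamma$ is either icosahedral or $\mathrm{SO}(3)$. In both cases $S_0,S_1,S_2$ come from irreducible representations, of dimensions $1,3,5$.

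By \eqref{never} there is $\delta$ with $\HH^1(S_1(\delta))\ne0$. Kodaira-Nakano vanishing gives $\delta\ge0$. The bundle $S_1$ is a summand of $S_i^*\ts S_j$ when $\{i,j\}=\{0,1\}$ and when $i,j\in\{1,2\}$. Hence the bundle $B=S_0^{\oplus r}\oplus S_1^{\oplus2r}\oplus S_2^{\oplus2r}$, of rank $17r$, satisfies
\[
\dim\End(B)=9r^2,\qquad\dim\Ext^1(B,B(\delta))\ge20r^2.
\]
Let $0\to B(\delta)\to G\to B\to0$ be an extension over $\Omega$ whose class has algebraically independent coordinates. Then $E\ts G$ is ACM.

Every map $S_i(\delta)\to G$ with $i\le2$ factors through $B(\delta)$. For $\delta>0$ this follows by comparing slopes. For $\delta=0$ it says that the boundary maps $\Hom(S_i,B)\to\Ext^1(S_i,B)$ are injective, which is an open condition on the extension. One extension satisfying it is obtained from non-zero classes in $\Ext^1(S_0,S_1)$, $\Ext^1(S_1,S_1)$ and $\Ext^1(S_2,S_2)$, tensored with injective maps between the multiplicity spaces.

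Consequently, if $G$ is defined over an algebraically closed field $K$, so is its subbundle $B(\delta)$. The extension class then lies in the orbit of a $K$-point under $\Aut(B)\times\Aut(B)$, and so $m(G)\ge20r^2-18r^2$. As $G$ has at most $34r$ indecomposable summands, $\prm(G)\ge r/17$. This contradicts Lemma \ref{transfer}.
\end{proof}

\begin{prop}\label{shape}
There are an effective divisor $D\ne0$ and an integer $c\ge0$ such that $\lambda\simeq\cO(-2D-cH)$.
\end{prop}

\begin{proof}
By Lemmas \ref{unstable} and \ref{two}, there is an exact sequence $0\to M\to E\to M(-c)\to0$, with $M$ a line bundle and $c\ge0$. If the composition $M\to E\to\cO$ were zero, we would have $M=\lambda\simeq\cO(c)$. Then $\eta'$ would be a multiple of $\eta$, so $\eta\eta'=0$ by graded commutativity, a contradiction. Hence $M=\cO(-D)$ with $D$ effective, and $D\ne0$ because \eqref{defE} does not split. It remains to take determinants.
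\end{proof}

\subsection{Proof of Theorem \ref{B}}

The four surfaces in (ii) are CM-finite \cite{EH}. Quartic scrolls are CM-tame \cite{FM}, and rational normal surface scrolls of degree at least $5$ are CM-wild \cite{MR,FM}. So, by Proposition \ref{acm}, one of (ii)--(iv) holds when $\HH^1_*(\cO)=0$.

If none of (i)--(iv) holds, then $(*)$ is therefore satisfied, by Lemma \ref{wild}. The statement follows from Lemma \ref{tensor} and Propositions \ref{regular} and \ref{shape}, with $b=a-c$. \qed

\subsection{Proof of Theorem \ref{A}}

The four cases are mutually exclusive. As we have just seen, it is enough to show that $(*)$ is impossible when $H$ is globally generated. Assuming $(*)$, we construct a bundle that violates Lemma \ref{two}.

Put $\hh^0(\cO(1))=N+1$ and let $\varphi:X\to\PP^N$ be the finite morphism given by $|H|$. Take $D$ as in Proposition \ref{shape}. Since $\varphi(D)$ spans at least a line, we have
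\[
h:=\hh^0(\lambda(1))\le\hh^0(\cO(H-D))\le N-1.
\]
Let $Z'$ be a general set of $h$ points of $X$. The evaluation of $\HH^0(\lambda(1))$ at $Z'$ is bijective. Moreover $Z'$ imposes independent conditions on $|H|$, and the system $|I_{Z'}(1)|$ has no fixed curve. Indeed these conditions are open, and a general linear subspace of codimension two meets $\varphi(X)$ in a finite set that spans it.

Since $\HH^1(\lambda(1))=0$, the sheaf $\lambda\ts I_{Z'}(1)$ has vanishing $\HH^0$ and $\HH^1$. From \eqref{defE} we get
\[
\hh^0(E(1))=N+1+h,\qquad\HH^0(E\ts I_{Z'}(1))\xrightarrow{\ \sim\ }\HH^0(I_{Z'}(1)).
\]
The last space has dimension $N+1-h$, so the evaluation $\HH^0(E(1))\to E(1)|_{Z'}$ is surjective.

The sections of $E\ts I_{Z'}(1)$ generate $E(1)$ at a general point $z$. Otherwise they would lie in $F(1)$ for some invertible subsheaf $F\subset E$. The map $F\to\cO$ would be non-zero, and its zero divisor would be a fixed curve of $|I_{Z'}(1)|$, hence empty. This would split \eqref{defE}.

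Thus the evaluation at $Z'\cup\{z\}$ is surjective for $E(1)$, but not for $\lambda(1)$. Let $Z\subset Z'\cup\{z\}$ be a minimal subset at which the evaluation of $\HH^0(\lambda(1))$ is not surjective. Then $Z\ne\emptyset$, and a section of $\lambda(1)=\omega(1-a)$ that vanishes at all points of $Z$ but one vanishes on $Z$. This is the Cayley-Bacharach condition. By Serre's construction \cite[Theorem 5.1.1]{HL}, there is a vector bundle $G$ with
\[
0\to\cO(a-1)\to G\to I_Z\to0.
\]

The evaluation of $\HH^0(E(t))$ at $Z$ is surjective for $t=1$, and hence for all $t\ge1$. As $E$ is ACM, it follows that $\HH^1(E\ts G(t))=0$ for $t\ge1$. We also have $E^*\simeq E\ts\lambda^{-1}$ and $G^*\simeq G(1-a)$, so
\[
(E\ts G)^*\ts\omega\simeq E\ts G(1).
\]
Serre duality now gives the same vanishing for $t\le0$. Therefore $E\ts G$ is ACM. By \eqref{test} we get $G\in\bT$, and so $G^*\ts G\in\bT$. Since $a\ge1$, Lemma \ref{two} forces $Z=\emptyset$. This contradiction completes the proof. \qed

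\begin{thebibliography}{BMM}

\bibitem[AK]{AK} Y. Andr\'e and B. Kahn, \emph{Nilpotence, radicaux et structures mono\"idales}, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova 108 (2002).

\bibitem[An]{An} C. Anghel, \emph{Polarized varieties without arithmetically Cohen-Macaulay bundles and section rings without graded maximal Cohen-Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[BHP]{BHP} E. Ballico, S. Huh and J. Pons-Llopis, \emph{aCM vector bundles on projective surfaces of nonnegative Kodaira dimension}, arXiv:1807.08918.

\bibitem[BMM]{BMM} E. Ballico, F. Malaspina and S. Mondal, \emph{ACM bundles on varieties of maximal Albanese dimension}, arXiv:2612.09578.

\bibitem[Ca]{Ca} G. Casnati, \emph{Examples of surfaces which are Ulrich-wild}, Proc. Amer. Math. Soc. 148 (2020), 5029--5043.

\bibitem[CN]{CN} I. Coskun and H. Nuer, \emph{Ulrich bundles exist for sufficiently large multiples of any polarization}, arXiv:2611.36558.

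\bibitem[Do]{Do} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem[EH]{EH} D. Eisenbud and J. Herzog, \emph{The classification of homogeneous Cohen-Macaulay rings of finite representation type}, Math. Ann. 280 (1988), 347--352.

\bibitem[FM]{FM} D. Faenzi and F. Malaspina, \emph{Surfaces of minimal degree of tame representation type and mutations of Cohen-Macaulay modules}, Adv. Math. 310 (2017); arXiv:1409.4892.

\bibitem[FP]{FP} D. Faenzi and J. Pons-Llopis, \emph{The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021), Art. 8.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

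\bibitem[MR]{MR} R. M. Mir\'o-Roig, \emph{The representation type of rational normal scrolls}, Rend. Circ. Mat. Palermo 62 (2013).

\bibitem[RS]{RS} C. M. Ringel and M. Schmeier, \emph{Invariant subspaces of nilpotent linear operators I}, J. Reine Angew. Math. 614 (2008).

\bibitem[ST]{ST} K. Shimomoto and E. Tavanfar, \emph{Remarks on the small Cohen-Macaulay conjecture and new instances of maximal Cohen-Macaulay modules}, arXiv:2203.10368.

\end{thebibliography}

\end{document}
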